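\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Haar}{\operatorname{Haar}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The ergodicity threshold for unipotent frame flows]{On the ergodicity threshold of unipotent frame flows for hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a connected subgroup $U$ of the horospherical group, acting on the frame bundle of a hyperbolic manifold with Zariski-dense fundamental group. When the Bowen--Margulis--Sullivan measure is finite, we prove that the Burger--Roblin measure is $U$-ergodic if and only if the critical exponent is greater than or equal to the codimension of $U$. The case of equality was left open by Dufloux, even for convex-cocompact $3$-manifolds. When the inequality is strict, we prove ergodicity for all groups of divergence type. Both results extend a theorem of Maucourant and Schapira. They rest on the fact that, for these flows, conservativity implies ergodicity.
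\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and state of the art}

Let $d\ge 3$, and let $\Gamma$ be a torsion-free discrete subgroup of $G=\SO_o(d,1)$, with critical exponent $\delta$. The space $X=\Gamma\backslash G$ is the frame bundle of the manifold $\Gamma\backslash\Hyp^d$. Let $A$ be the group defining the frame flow, $M\simeq\SO(d-1)$ the group rotating a frame around its first vector, and $N\simeq\R^{d-1}$ the stable horospherical group. We fix a connected subgroup $U$ of $N$, with $\{e\}\ne U\ne N$, and write
\[
q=d-1-\dim U
\]
for its codimension.

Two measures on $X$ are built from the Patterson--Sullivan density: the Bowen--Margulis--Sullivan measure $\mu$, which is $MA$-invariant, and the Burger--Roblin measure $\lambda$, which is $MN$-invariant. The problem is to decide when $\lambda$ is ergodic under $U$.

\subsubsection{Lattices and the full horospherical group}

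For a lattice, $\lambda$ is the Haar measure, and it is $U$-ergodic by Moore's theorem \cite{Moore}. In infinite volume, the action of the whole group $N$ is well understood. Building on work of Roblin \cite{Roblin}, Winter \cite{Winter} proved that $\lambda$ is $N$-ergodic when $\Gamma$ is Zariski-dense and $\mu$ is finite. Landesberg and Lindenstrauss \cite{LL} studied $N$-invariant measures without any finiteness assumption.

\subsubsection{The theorems of Mohammadi--Oh and Maucourant--Schapira}

Mohammadi and Oh \cite{MO} proved that $\lambda$ is $U$-ergodic when $d=3$, $\Gamma$ is convex-cocompact and $\delta>1$. Maucourant and Schapira \cite{MS} treated all dimensions, and all Zariski-dense groups for which $\mu$ is finite. They showed that $\mu$ and $\lambda$ are $U$-ergodic if $\delta>q$, and that $\lambda$-almost every $U$-orbit is divergent if $\delta<q$. Both proofs of ergodicity use Marstrand's projection theorem, which requires the strict inequality, and the mixing of a finite measure $\mu$.

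\subsubsection{The case of equality}

Suppose that $\Gamma$ is Zariski-dense and $\delta=q$. Dufloux proved that $\mu$, when finite, is totally dissipative for $U$ \cite{Duf1}. He also proved that $\lambda$ is nevertheless $U$-recurrent if $\Gamma$ is convex-cocompact \cite{Duf2}. He recorded the ergodicity of $\lambda$ as an open question, and pointed out that such groups exist, for instance Schottky groups in dimension $3$ with $\delta=1$.

The literature is not consistent on this case. The abstract of the journal version of \cite{MO} states that ergodicity holds if and only if $\delta>1$, and the result is quoted in that form in \cite{MS}. The revised arXiv version of \cite{MO} claims only that $\delta>1$ is sufficient. Theorem \ref{thm:finite} below shows that it is not necessary.

\subsection{Results}

\subsubsection{The exact threshold}

Our first result settles the problem under the hypotheses of \cite{MS}.

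\begin{theo}\label{thm:finite}
Assume that $\Gamma$ is Zariski-dense and that $\mu$ is finite. Then $\lambda$ is $U$-ergodic if and only if
\[
\delta+\dim U\ \ge\ d-1 .
\]
When this inequality holds, $\lambda$ is also $U$-conservative. When it fails, $\lambda$-almost every $U$-orbit is divergent.
\end{theo}

The new case is that of equality. There, ergodicity answers Dufloux's question, and conservativity is new as soon as $\Gamma$ is not convex-cocompact, for instance in the presence of cusps. By \cite{Duf1}, the corresponding statement for $\mu$ is false. So the reduction from $\lambda$ to $\mu$ used in \cite{MS} is not available at the threshold.

\subsubsection{Infinite Bowen--Margulis--Sullivan measure}

Above the threshold, the finiteness of $\mu$ can be dropped.

\begin{theo}\label{thm:div}
Assume that $\Gamma$ is Zariski-dense and of divergence type. If $\delta+\dim U>d-1$, then $\lambda$ is $U$-conservative and $U$-ergodic.
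\end{theo}

Examples with infinite $\mu$ are given by $\Z$-covers and $\Z^2$-covers of convex-cocompact manifolds \cite{Rees}. The case $\delta=d-1$ extends Moore's theorem on unipotent flows to some manifolds of infinite volume.

\begin{coro}\label{cor:haar}
If $\sum_{\gamma\in\Gamma}e^{-(d-1)\dist(o,\gamma o)}=\infty$, then every nontrivial connected unipotent subgroup of $G$ is ergodic for the Haar measure on $X$.
\end{coro}

\subsubsection{A general alternative}

Both theorems rely on the following statement, in which $\Gamma$ is arbitrary.

\begin{theo}\label{thm:general}
Let $\rho$ be an $MN$-invariant Radon measure on $X$ which is $N$-ergodic. Exactly one of the following holds:
\begin{enumerate}
\item $\rho$ is $U$-conservative and $U$-ergodic;
\item $\rho$-almost every $U$-orbit is divergent, and $\rho$ is not $U$-ergodic.
\end{enumerate}
Moreover, there is a number $\alpha(\rho)\in[0,d-1]$, independent of $U$, such that {\rm(1)} holds if $q<\alpha(\rho)$ and {\rm(2)} holds if $q>\alpha(\rho)$.
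\end{theo}

The number $\alpha(\rho)$, defined in Section \ref{sec:exponent}, is the growth exponent of the time spent by a typical $N$-orbit in compact sets. For Zariski-dense groups of divergence type we show that $\alpha(\lambda)\ge\delta$, with equality if $\mu$ is finite. When $\mu$ is infinite, we do not know whether $\alpha(\lambda)=\delta$ in general, nor which alternative holds when $q=\alpha(\lambda)$.

\subsection{Overview of the proofs}

\subsubsection{From conservativity to ergodicity}

Let $f$ be a bounded $U$-invariant function. As in \cite{MO}, we aim to prove that $f$ is $N$-invariant. Let $u\in U$ be long and let $v$ be orthogonal to $U$. A rotation of angle about $|v|/|u|$ moves $u$ very close to $u+v$. By the Lebesgue density theorem in $M$, so small a rotation hardly changes $f$ at a typical point. Conservativity provides long orbit segments whose two ends are typical, and the invariance of $f$ under $v$ follows.

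This is a version of the Mautner phenomenon \cite{Mautner,Moore} for bounded functions, close in spirit to the shearing arguments of Margulis and Ratner adapted in \cite{MO}. As the shear is produced inside the Euclidean group $MN$, no information on the distribution of return times is needed.

\subsubsection{Conservativity above the threshold}

A wandering set for $U$ fills a volume $O(R^q)$ of any ball of radius $R$ in an $N$-orbit. On the other hand, a theorem of Bishop and Jones shows that a horosphere based at a conical limit point spends a time at least $R^{\delta-\eps}$ in a compact set, for arbitrarily large $R$. These two facts are incompatible if $\delta>q$.

\subsubsection{Conservativity at the threshold}

Here we follow the scheme of Dufloux \cite{Duf2}. If $\lambda$ is not conservative, the conditional measures of $\mu$ along $N$ give finite mass to the strips around $U$, and self-similarity makes their projections to $N/U$ rigid. Dufloux concludes with the Besicovitch--Federer theorem, and uses convex-cocompactness. We replace both ingredients by two integral computations. The mass of the unit strip must be an almost surely constant finite number, whereas averaging over $M$ shows that its integral is infinite.

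\subsection{Organization of the paper}

Section \ref{sec:setup} fixes the notation and states the results that we quote. Section \ref{sec:mautner} shows that conservativity implies ergodicity. Section \ref{sec:exponent} proves Theorems \ref{thm:general} and \ref{thm:div} and Corollary \ref{cor:haar}. Theorem \ref{thm:finite} is proved in Section \ref{sec:critical}.

\section{Setup and notations}\label{sec:setup}

\subsection{Lie groups}

We use the model $\Hyp^d=\R^{d-1}\times(0,\infty)$, with base point $o=(0,1)$ and boundary $\R^{d-1}\cup\{\infty\}$. The group $N$ consists of the translations $n_v$, $v\in\R^{d-1}$. The group $A$ consists of the dilations $a_t$ of ratio $e^t$, and $M=\SO(d-1)$ acts linearly. Thus
\[
mn_vm^{-1}=n_{mv},\qquad a_tn_va_{-t}=n_{e^tv},\qquad \dist(o,n_vo)\le |v|.
\]
These groups act on $X$ on the right. We write $dm$ or $\Haar$ for the Haar probability measure of $M$.

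We identify $U$ with a linear subspace of $\R^{d-1}$. Its orthogonal complement $V$ has dimension $q$, and $\pi:\R^{d-1}\to V$ is the orthogonal projection. The closed balls of radius $r$ centred at $0$ in $\R^{d-1}$, $U$ and $V$ are denoted by $B_r$, $B_r^U$ and $B_r^V$. We write $|\cdot|$ for the Lebesgue measure in each of these spaces.

\subsection{Geometry}

For $g\in G$, the geodesic $t\mapsto ga_to$ runs from $g^-=g(0)$ to $g^+=g(\infty)$. A frame $x=\Gamma g$ is \emph{conical} if $xa_{t_j}$ stays in a compact set for some sequence $t_j\to+\infty$. Equivalently, $g^+$ is a conical limit point.

For $D>0$, let $\Lambda_D$ be the compact set of those $\eta\in\partial\Hyp^d$ for which the ray $[o,\eta)$ stays within distance $D$ of $\Gamma o$. The union of these sets is the uniformly radial limit set.

\begin{theo}[Bishop--Jones \cite{BJ}, see also \cite{Stratmann}]\label{thm:BJ}
If $\Gamma$ is non-elementary, then $\sup_{D}\dim_H\Lambda_D=\delta$.
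\end{theo}

\subsection{Measures}\label{sec:measures}

In this subsection, $\Gamma$ is non-elementary and of divergence type, that is, $\sum_\gamma e^{-\delta \dist(o,\gamma o)}=\infty$. Up to a scalar, there is then a unique $\Gamma$-invariant conformal density of dimension $\delta$. Its member $\nu$ at $o$, normalised to be a probability, has no atom, is $\Gamma$-ergodic, and is carried by the conical limit set. Groups with finite $\mu$ are of divergence type. For these facts, see \cite{Sullivan} and \cite[Chapter 1]{Roblin}.

Let $\beta_\xi(p,p')=\lim_{z\to\xi}\big(\dist(p,z)-\dist(p',z)\big)$ be the Busemann cocycle. For $g\in G$, define a nonzero Radon measure on $\R^{d-1}$ by
\[
d\sigma_g(v)=e^{\delta\beta_{g(v)}(o,\,gn_vo)}\,d\nu(g(v)).
\]
By conformality, it depends only on $x=\Gamma g$, and we also denote it by $\sigma_x$. For every Borel set $B$,
\begin{equation}\label{eq:equiv}
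\begin{gathered}
\sigma_{xn_w}(B)=\sigma_x(w+B),\qquad \sigma_{xm}(B)=\sigma_x(mB),\\
\sigma_{xa_t}(B)=e^{-\delta t}\sigma_x(e^tB).
\end{gathered}
\end{equation}

Choose a Borel section $\xi\mapsto k_\xi$ from the boundary to the stabiliser of $o$, with $k_\xi^+=\xi$. The measure $d\omega(k_\xi ma_tN)=e^{\delta t}\,d\nu(\xi)\,dm\,dt$ on $G/N$ is $\Gamma$-invariant. The lifts of $\mu$ and $\lambda$ to $G$ are given by
\begin{equation}\label{eq:def}
\begin{aligned}
\int F\,d\tilde\mu&=\int_{G/N}\int_{\R^{d-1}}F(gn_v)\,d\sigma_g(v)\,d\omega(gN),\\
\int F\,d\tilde\lambda&=\int_{G/N}\int_{\R^{d-1}}F(gn_v)\,dv\,d\omega(gN).
\end{aligned}
\end{equation}
Up to normalisation, these are the measures of \cite{MS}. Almost every frame is conical for both of them. Two further facts can be read off \eqref{eq:def}.
\begin{enumerate}
\item[(P1)] An $N$-invariant Borel set is $\mu$-null if and only if it is $\lambda$-null.
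\item[(P2)] A Borel set $E$ is $\mu$-null as soon as $\sigma_x\{v: xn_v\in E\}=0$ for $\mu$-almost every $x$.
\end{enumerate}

\begin{lem}\label{lem:transport}
For all $r>0$, we have $\int_X\sigma_x(B_r)\,d\lambda(x)=|B_r|\,\mu(X)$.
\end{lem}

\begin{proof}
Let $\mathcal F\subset G$ be a Borel fundamental domain for $\Gamma$. By \eqref{eq:equiv}, \eqref{eq:def} and Fubini's theorem,
\begin{align*}
\int_{\mathcal F}\sigma_g(B_r)\,d\tilde\lambda(g)
&=\int_{G/N}\iint \one_{\mathcal F}(gn_w)\one_{B_r}(z-w)\,dw\,d\sigma_g(z)\,d\omega(gN)\\
&=\int_{B_r}\tilde\mu(\mathcal Fn_v)\,dv .
\end{align*}
Each $\mathcal Fn_v$ is again a fundamental domain, so it has measure $\mu(X)$.
\end{proof}

\begin{theo}[Winter \cite{Winter}]\label{thm:winter}
If $\Gamma$ is Zariski-dense and $\mu$ is finite, then the action of $A$ on $(X,\mu)$ is mixing, and $\lambda$ is $N$-ergodic.
\end{theo}

When $\mu$ is infinite we use the following result, translated to right actions.

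\begin{theo}[Landesberg--Lindenstrauss {\cite[Corollary 1.4]{LL}}]\label{thm:LL}
Let $\Gamma<G$ be any discrete subgroup, and let $\rho$ be an $N$-invariant ergodic Radon measure on $X$. Suppose that for $\rho$-almost every $x=\Gamma g$, the set
\[
\bigcap_{T>0}\ \overline{\bigcup_{t\ge T}(ga_t)^{-1}\Gamma(ga_t)}
\]
contains a Zariski-dense subgroup of $G$. Then $\rho$ is $MA$-quasi-invariant.
\end{theo}

The next statement is a known consequence. We recall the deduction.

\begin{coro}\label{cor:Nerg}
If $\Gamma$ is Zariski-dense and of divergence type, then $\lambda$ is $N$-ergodic.
\end{coro}

\begin{proof}
Almost every $N$-ergodic component $\rho$ of $\lambda$ is a Radon measure carried by conical frames. If $\Gamma g$ is conical, then $\gamma_jga_{t_j}\to h$ for some $\gamma_j\in\Gamma$, $t_j\to+\infty$ and $h\in G$. The set in Theorem \ref{thm:LL} then contains $h^{-1}\Gamma h$. Hence $\rho$ is $MA$-quasi-invariant.

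Let $E$ be an $N$-invariant Borel set and let $s\in MA$. Since $E$ is null or conull for $\rho$, we have $\rho(E\triangle Es)=0$. Integrating gives $\lambda(E\triangle Es)=0$. By Fubini's theorem, $E$ agrees almost everywhere with $\{\Gamma g:g^+\in F\}$ for some $\Gamma$-invariant measurable set $F\subset\partial\Hyp^d$. The ergodicity of $\nu$ concludes the proof.
\end{proof}

\subsection{Conservativity and divergence}

A Borel set $W$ is \emph{wandering} if there is $R_0$ such that $W\cap Wn_u=\emptyset$ for all $u\in U$ with $|u|>R_0$. An invariant measure is \emph{$U$-conservative} if all wandering sets are null. Equivalently, for every set $Z$ of positive measure, there are arbitrarily long $u\in U$ such that $Z\cap Zn_u\neq\emptyset$.

A frame $x\in X$ is \emph{divergent} if $xn_u$ leaves every compact set as $u\to\infty$ in $U$. This is equivalent to
\[
\int_U\one_Q(xn_u)\,du<\infty\quad\text{for all compact }Q\subset X,
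\]
because each visit to a compact set forces a definite amount of time in a slightly larger one. As $N$ is abelian, the set of divergent frames is $N$-invariant.

\begin{lem}\label{lem:wandering}
Let $\rho$ be an $N$-invariant Radon measure on $X$, and let $W$ be a wandering set. There is a constant $C$ such that for every Borel function $\psi\ge0$,
\[
\int_W\int_U\psi(xn_u)\,du\,d\rho(x)\le C\int_X\psi\,d\rho .
\]
\end{lem}

\begin{proof}
By invariance, the left-hand side equals $\int_X\psi(y)\int_U\one_W(yn_{-u})\,du\,d\rho(y)$. For every $y$, the set $\{u\in U:yn_{-u}\in W\}$ has diameter at most $R_0$. So $C=|B^U_{R_0}|$ works.
\end{proof}

\section{From conservativity to ergodicity}\label{sec:mautner}

\subsection{A Mautner phenomenon for the Euclidean group}

The following theorem involves no hyperbolic geometry.

\begin{theo}\label{thm:mautner}
Let $MN=\SO(d-1)\ltimes\R^{d-1}$ act in a Borel way on a standard Borel space $Y$, preserving a $\sigma$-finite measure $\rho$. If $\rho$ is $U$-conservative, then every $U$-invariant element of $L^\infty(\rho)$ is $N$-invariant.
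\end{theo}

\begin{proof}
Let $f$ be a bounded real Borel function representing such an element.

\smallskip
\emph{Step 1: smoothing along $N$.}
For $\varphi\in C_c^\infty(\R^{d-1})$, set $f_\varphi(x)=\int f(xn_w)\varphi(w)\,dw$. This function is $U$-invariant as an element of $L^\infty(\rho)$. It is Lipschitz along every $N$-orbit, with a uniform constant. Let $Y_0$ be the set of $x$ such that
\[
f_\varphi(xn_{w+u})=f_\varphi(xn_w)\quad\text{for all }w\in\R^{d-1}\text{ and }u\in U .
\]
It is $N$-invariant. By continuity it is defined by countably many conditions, so it is Borel and conull.

When $\varphi$ runs through a standard approximate identity, $f_\varphi\to f$ almost everywhere. It is therefore enough to prove the theorem for the functions $f_\varphi\one_{Y_0}$. After rescaling, we may assume that for \emph{all} $x\in Y$, $u\in U$ and $w\in\R^{d-1}$,
\begin{equation}\label{eq:strict}
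f(xn_u)=f(x),\qquad |f(xn_w)-f(x)|\le|w| .
\end{equation}

\smallskip
\emph{Step 2: Lebesgue points along $M$.}
The operator norm defines a bi-invariant distance $\|m-m'\|$ on $M$. Let $M_r$ be the closed ball of radius $r$ around the identity. For $0<r\le1$, $\Haar(M_r)$ is comparable to $r^{\dim M}$. Set
\[
D_j(x)=\frac1{\Haar(M_{2^{-j}})}\int_{M_{2^{-j}}}|f(xm)-f(x)|\,dm .
\]
For every $x$, the Lebesgue differentiation theorem on $M$ gives $D_j(xm)\to0$ for almost every $m$. By Fubini's theorem and the $M$-invariance of $\rho$, we get $D_j\to0$ almost everywhere.

\smallskip
\emph{Step 3: a long return.}
Fix $v\in V\setminus\{0\}$. It suffices to show that $f(xn_v)=f(x)$ almost everywhere. Suppose not, and choose $\eps\in(0,|v|)$ such that $|f(xn_v)-f(x)|>4\eps$ on a set of positive measure. Choose $\kappa>0$ such that
\[
\Haar(M_{\eps/R})\ge\kappa\Haar(M_{4|v|/R})\quad\text{for all }R\ge4|v| .
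\]
By Step 2 and the invariance of $\rho$ under $n_v$, there is $j_0$ such that the set $Z$ of those $x$ which satisfy
\[
|f(xn_v)-f(x)|>4\eps,\qquad \sup_{j\ge j_0}D_j(x)\le\kappa\eps,\qquad \sup_{j\ge j_0}D_j(xn_v)\le\kappa\eps
\]
has positive measure. By conservativity, there are $x\in Z$ and $u\in U$ such that $xn_u\in Z$ and $R=|u|$ satisfies
\[
R\ge 4|v|,\qquad R\ge|v|^2/\eps,\qquad 4|v|/R\le 2^{-j_0}.
\]
Let $j$ be the integer with $2|v|/R\le2^{-j}<4|v|/R$, so that $j\ge j_0$. Put $y=xn_{u+v}=(xn_u)n_v$. As $x$ and $xn_u$ belong to $Z$, we have
\begin{equation}\label{eq:twoends}
f(y)=f(xn_v),\qquad D_j(x)\le\kappa\eps,\qquad D_j(y)\le\kappa\eps .
\end{equation}

\smallskip
\emph{Step 4: the shear.}
Let $m_0\in M$ be the rotation in the plane spanned by $u$ and $v$ which sends $u$ to a positive multiple of $u+v$. Since $u\perp v$, its angle is $\arctan(|v|/R)$. Hence
\[
\|m_0-I\|\le\frac{|v|}R,\qquad |m_0u-(u+v)|=\sqrt{R^2+|v|^2}-R\le\frac{|v|^2}{2R}\le\eps .
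\]
The set $S=m_0M_{\eps/R}$ is contained in $M_{2^{-j}}$, and $\Haar(S)\ge\kappa\Haar(M_{2^{-j}})$.

For $m\in S$, the vector $w=mu-(u+v)$ has norm at most $2\eps$, and
\[
xm\,n_u=x\,n_{mu}\,m=y\,n_w\,m=ym\,n_{m^{-1}w}.
\]
By \eqref{eq:strict}, $|f(xm)-f(ym)|\le2\eps$ for all $m\in S$. Averaging over $S$ and using \eqref{eq:twoends}, we obtain
\[
|f(x)-f(xn_v)|=|f(x)-f(y)|\le2\eps+\kappa^{-1}\big(D_j(x)+D_j(y)\big)\le4\eps .
\]
This contradicts $x\in Z$.
\end{proof}

\subsection{The alternative}

\begin{coro}\label{cor:alternative}
Let $\rho$ be an $MN$-invariant, $N$-ergodic Radon measure on $X$. If $\rho$ is $U$-conservative, it is $U$-ergodic. If it is not $U$-conservative, almost every frame is divergent. If almost every frame is divergent, $\rho$ is not $U$-ergodic.
\end{coro}

\begin{proof}
The first assertion follows from Theorem \ref{thm:mautner}.

Suppose that there is a wandering set $W$ of positive measure. Apply Lemma \ref{lem:wandering} to the indicator functions of an exhaustion of $X$ by compact sets. It shows that almost every $x\in W$ is divergent. By $N$-ergodicity, almost every frame is divergent.

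Finally, suppose that $\rho$ is $U$-ergodic and that almost every frame is divergent. Almost every $U$-orbit is then both closed and dense in the support of $\rho$. So this support, which is $N$-invariant, is a single orbit $xU$. As the stabiliser of $x$ is countable, $N$ is a countable union of cosets of $U$. This is absurd, since $U\ne N$.
\end{proof}

\section{Conservativity and dissipativity away from the threshold}\label{sec:exponent}

\subsection{The return exponent}

For $x\in X$ and a compact set $Q\subset X$, set
\[
T_Q(x,R)=\big|\{v\in B_R: xn_v\in Q\}\big|,\qquad
\alpha(x)=\sup_Q\ \limsup_{R\to\infty}\frac{\log(1+T_Q(x,R))}{\log R}.
\]
By monotonicity, one may restrict $Q$ to an exhausting sequence of compact sets, and $R$ to a geometric progression. So $\alpha$ is a Borel function with values in $[0,d-1]$. It is $N$-invariant, since $T_Q(xn_w,R)\le T_Q(x,R+|w|)$. If $\rho$ is $N$-ergodic, we denote by $\alpha(\rho)$ the almost sure value of $\alpha$.

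\begin{prop}\label{prop:exponent}
Let $\rho$ be an $MN$-invariant, $N$-ergodic Radon measure on $X$.
\begin{enumerate}
\item If $\alpha(\rho)>q$, then $\rho$ is $U$-conservative.
\item If $\alpha(\rho)<q$, then $\rho$-almost every frame is divergent.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $W$ be a wandering set and $Q$ a compact set. We have $B_R\subset U+B_R^V$. Applying Lemma \ref{lem:wandering} to the functions $x\mapsto\one_Q(xn_w)$, $w\in B_R^V$, we get
\[
\int_WT_Q(x,R)\,d\rho(x)\le\int_{B_R^V}\int_W\int_U\one_Q(xn_un_w)\,du\,d\rho(x)\,dw\le C\rho(Q)\,|B^V_1|\,R^q .
\]
Hence, for each $\eps>0$, the series $\sum_j2^{-j(q+\eps)}T_Q(x,2^j)$ converges for almost every $x\in W$. It follows that $\alpha\le q$ almost everywhere on $W$. Therefore $\rho(W)=0$.

(2) We average over $M$, as in the proof of divergence in \cite{MS}. Let $Q$ be compact and $M$-invariant, so that $\one_Q(xmn_u)=\one_Q(xn_{mu})$. In polar coordinates,
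\[
\int_M\int_U\one_Q(xmn_u)\,du\,dm=c\int_{\R^{d-1}}\one_Q(xn_v)\,|v|^{-q}\,dv
\]
for a constant $c>0$. The integral over $B_1$ is finite because $q<d-1$. The integral over the complement of $B_1$ is at most $\sum_{j\ge0}2^{-jq}T_Q(x,2^{j+1})$, which is finite if $\alpha(x)<q$.

So for almost every $x$, the frame $xm$ is divergent for almost every $m$. The $M$-invariance of $\rho$ gives the result.
\end{proof}

Theorem \ref{thm:general} is the conjunction of Corollary \ref{cor:alternative} and Proposition \ref{prop:exponent}.

\subsection{The exponent of a conical frame}

\begin{prop}\label{prop:lower}
If $\Gamma$ is non-elementary, then $\alpha(x)\ge\delta$ for every conical frame $x$.
\end{prop}

\begin{proof}
Write $x=\Gamma g$. Choose $t_j\to+\infty$ and $\gamma_j\in\Gamma$ such that $g_j=\gamma_jga_{t_j}$ converges to some $h\in G$. Let $0<s<\delta$. By Theorem \ref{thm:BJ}, there are $D>0$ and a compact set $L\subset\Lambda_D\setminus\{h^+\}$ with $\dim_HL>s$.

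The set $h^{-1}L$ is a compact subset of $\R^{d-1}$, and its lower box dimension exceeds $s$. For all small $r$, it thus contains at least $r^{-s}$ points at mutual distances at least $r$.

The M\"obius maps $g_j^{-1}h$ tend to the identity. For large $j$, they are $2$-bi-Lipschitz on $h^{-1}L$, and the sets $L_j=g_j^{-1}L$ lie in a fixed ball $B_C$. Take $r=4e^{-t_j}$. We see that $e^{t_j}L_j$ contains at least $4^{-s}e^{st_j}$ points at mutual distances at least $2$.

Let $v\in L_j$. The ray $t\mapsto g_jn_va_{-t}o$, $t\geq 0$, ends at $g_j(v)\in\Lambda_D$. Its origin is at distance at most $C'=C+\sup_j\dist(o,g_jo)$ from $o$. The distance between asymptotic rays is non-increasing, so this ray stays within distance $C'+D$ of $\Gamma o$. Moreover,
\[
\Gamma g_jn_va_{-t_j}=x\,n_{e^{t_j}v}.
\]
Let $Q\subset X$ be the compact set of frames whose base point is within distance $C'+D+1$ of $\Gamma o$. We have shown that $xn_w\in Q$ for all $w\in e^{t_j}L_j+B_1$. Therefore, for all large $j$,
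\[
T_Q(x,Ce^{t_j}+1)\ge 4^{-s}|B_1|\,e^{st_j}.
\]
This gives $\alpha(x)\ge s$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:div} and Corollary \ref{cor:haar}}

Under the hypotheses of Theorem \ref{thm:div}, $\lambda$ is $N$-ergodic by Corollary \ref{cor:Nerg}, and it is carried by conical frames. Proposition \ref{prop:lower} gives $\alpha(\lambda)\ge\delta>q$. We conclude by Theorem \ref{thm:general}.

Under the hypothesis of Corollary \ref{cor:haar}, $\delta=d-1$, and $\Gamma$ is non-elementary and of divergence type. By uniqueness, $\nu$ is the Lebesgue measure, so $\lambda$ is a Haar measure. The limit set is the whole sphere, so $\Gamma$ is Zariski-dense. Every connected unipotent subgroup is conjugate to a subgroup of $N$, and the Haar measure is $G$-invariant. The corollary thus follows from Theorem \ref{thm:div} for proper subgroups of $N$, and from Corollary \ref{cor:Nerg} for $N$ itself. \qed

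\subsection{The exponent when $\mu$ is finite}

The next proposition recovers the divergence theorem of \cite{MS}. Like its original proof, it uses the sublinear escape of typical geodesics.

\begin{prop}\label{prop:upper}
If $\Gamma$ is Zariski-dense and $\mu$ is finite, then $\alpha(\lambda)=\delta$.
\end{prop}

\begin{proof}
In view of Proposition \ref{prop:lower} and (P1), it suffices to show that $\alpha\le\delta$ holds $\mu$-almost everywhere.

Let $Q\subset X$ be compact, and let $\tilde Q\subset G$ be a compact set projecting onto it. As $r\to\infty$, the complement of $g(B_r)$ in the sphere shrinks to $g^+$, uniformly in $g\in\tilde Q$. Since $\nu$ has no atom, there is $r$ such that $\nu(g(B_r))\ge1/2$ for all $g\in\tilde Q$. Hence there is $c>0$ such that $\sigma_y(B_r)\ge c$ for all $y\in Q$. It follows that
\begin{equation}\label{eq:TQ}
c\,T_Q(x,R)\le\int_{B_R}\sigma_{xn_v}(B_r)\,dv\le|B_r|\,\sigma_x(B_{R+r}).
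\end{equation}

Set $\Delta(\Gamma g)=\dist(go,\Gamma o)$. The definition of $\sigma_y$ gives $\sigma_y(B_1)\le e^{\delta(1+\Delta(y))}$. By \eqref{eq:equiv},
\begin{equation}\label{eq:growth}
\sigma_x(B_{e^j})=e^{\delta j}\sigma_{xa_j}(B_1)\le e^{\delta(j+1+\Delta(xa_j))}.
\end{equation}
Birkhoff's theorem, applied to the bounded function $\Delta(xa_1)-\Delta(x)$, shows that $\Delta(xa_j)/j$ converges $\mu$-almost everywhere. The limit is $0$ by Poincar\'e recurrence. Now \eqref{eq:TQ} and \eqref{eq:growth} give $\alpha(x)\le\delta$ for $\mu$-almost every $x$.
\end{proof}

\section{Conservativity at the threshold}\label{sec:critical}

In this section, $\Gamma$ is Zariski-dense and $\mu$ is finite.

\begin{prop}\label{prop:critical}
If $\delta=q$, then $\lambda$ is $U$-conservative.
\end{prop}

Let $\tau_x=\pi_*\sigma_x$. This is a Borel measure on $V$, which need not be locally finite. The number $\tau_x(B_r^V)$ is the $\sigma_x$-mass of the $r$-neighbourhood of $U$. By \eqref{eq:equiv},
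\begin{equation}\label{eq:tau}
\tau_{xn_v}(B_r^V)=\tau_x\big(\pi(v)+B_r^V\big),\qquad \tau_{xa_t}(B_r^V)=e^{-\delta t}\tau_x(B^V_{e^tr}).
\end{equation}

\subsection{Strips of finite mass}

\begin{lem}\label{lem:finite}
If $\lambda$ is not $U$-conservative, then $\tau_x$ is locally finite for $\mu$-almost every $x$.
\end{lem}

\begin{proof}
Let $W$ be a wandering set with $\lambda(W)>0$, and let $r\geq 1$ be an integer. By Lemma \ref{lem:transport}, the function $x\mapsto\sigma_x(B_{r+1})$ is $\lambda$-integrable. By Lemma \ref{lem:wandering}, for $\lambda$-almost every $x\in W$,
\[
\infty>\int_U\sigma_{xn_u}(B_{r+1})\,du=\int\big|\{u\in U:|v-u|\le r+1\}\big|\,d\sigma_x(v)\ge|B_1^U|\,\tau_x(B_r^V).
\]
So the set of frames $x$ for which $\tau_x$ is locally finite has positive $\lambda$-measure. It is $N$-invariant by \eqref{eq:tau}. It is therefore $\lambda$-conull by Theorem \ref{thm:winter}, and $\mu$-conull by (P1).
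\end{proof}

\subsection{Their mass is constant}

\begin{lem}\label{lem:constant}
Assume that $\delta=q$ and that $\tau_x$ is locally finite for $\mu$-almost every $x$. Then $\tau_x(B_1^V)$ is $\mu$-almost everywhere equal to a finite constant.
\end{lem}

\begin{proof}
Set $H(x)=1/\tau_x(B_1^V)\in[0,\infty]$. Since $\delta=q=\dim V$, the relations \eqref{eq:tau} give
\[
H(xn_va_{-j})=\frac1{|B_1^V|}\cdot\frac{\big|\pi(v)+B^V_{e^{-j}}\big|}{\tau_x\big(\pi(v)+B^V_{e^{-j}}\big)} .
\]
Suppose that $\tau_x$ is locally finite. By the differentiation theorem for Radon measures \cite[Theorem 2.12]{Mattila}, the derivative of the Lebesgue measure of $V$ with respect to $\tau_x$ exists and is finite at $\tau_x$-almost every point. So the right-hand side has a finite limit as $j\to\infty$, for $\sigma_x$-almost every $v$. By (P2), the limit
\[
\ell(x)=\lim_{j\to\infty}H(xa_{-j})
\]
exists and is finite for $\mu$-almost every $x$.

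The function $\ell$ is invariant under $a_1$. By Theorem \ref{thm:winter}, it is almost everywhere equal to a constant $\ell_0<\infty$. The functions $x\mapsto H(xa_{-j})$ all have the same distribution as $H$ under the finite measure $\mu$, and they converge almost everywhere to $\ell_0$. Hence $H=\ell_0$ almost everywhere. Finally, $\ell_0>0$ because $\tau_x(B_1^V)$ is almost surely finite.
\end{proof}

\subsection{Their mean mass is infinite}

\begin{lem}\label{lem:infinite}
If $\delta=q$, then $\int_X\tau_x(B_1^V)\,d\mu(x)=\infty$.
\end{lem}

\begin{proof}
The unit sphere of $U$ is a nonempty subsphere of codimension $q$ in the unit sphere of $\R^{d-1}$. By estimating the volume of its neighbourhoods, we find $c>0$ such that
\[
\Haar\{m\in M:|\pi(m^{-1}v)|\le1\}\ge c\,|v|^{-q}\quad\text{whenever }|v|\ge1 .
\]
Let $\mathcal A=B_1\setminus B_{1/e}$. By \eqref{eq:equiv} and the equality $\delta=q$, for every $x$,
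\begin{align*}
\int_M\tau_{xm}(B_1^V)\,dm&=\int\Haar\{m:|\pi(m^{-1}v)|\le1\}\,d\sigma_x(v)\\
&\ge c\sum_{j\ge1}e^{-qj}\sigma_x(e^j\mathcal A)=c\sum_{j\ge1}\sigma_{xa_j}(\mathcal A).
\end{align*}
We integrate this inequality against $\mu$, which is $MA$-invariant:
\[
\int_X\tau_x(B_1^V)\,d\mu(x)\ge c\sum_{j\ge1}\int_X\sigma_x(\mathcal A)\,d\mu(x).
\]
It remains to see that $\int\sigma_x(\mathcal A)\,d\mu>0$. Otherwise, by $A$-invariance, almost every $\sigma_x$ would vanish on all the annuli $e^j\mathcal A$, $j\in\Z$. It would then be carried by the origin. This is impossible, since $\sigma_x$ is nonzero and has no atom.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

Suppose that $\delta=q$ and that $\lambda$ is not $U$-conservative. By Lemmas \ref{lem:finite} and \ref{lem:constant}, the function $\tau_x(B_1^V)$ is almost everywhere a finite constant. It is then integrable for the finite measure $\mu$, contrary to Lemma \ref{lem:infinite}. This proves Proposition \ref{prop:critical}.

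The measure $\lambda$ is $MN$-invariant and $N$-ergodic. If $\delta=q$, it is $U$-conservative by Proposition \ref{prop:critical}, hence $U$-ergodic by Corollary \ref{cor:alternative}. If $\delta\ne q$, the conclusion follows from Theorem \ref{thm:general}, since $\alpha(\lambda)=\delta$ by Proposition \ref{prop:upper}. \qed

\begin{rema}
Zariski density is essential in Lemma \ref{lem:constant}. Let $\Gamma$ be a cocompact lattice of $\SO_o(2,1)$, viewed in $\SO_o(3,1)$, so that $\delta=q=1$. For $\mu$-almost every $x$, the measure $\sigma_x$ is a fixed multiple of the length measure on a line through the origin. This line makes a uniformly distributed angle $\theta(x)$ with $U$, and $\tau_x(B_1^V)$ is proportional to $1/|\sin\theta(x)|$. This function is almost everywhere finite and is not integrable, in agreement with Lemma \ref{lem:infinite}. But it is not constant, since the frame flow preserves $\theta$ and is not ergodic.
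\end{rema}

\begin{thebibliography}{99}

\bibitem{BJ}
C.~J. Bishop and P.~W. Jones.
\newblock Hausdorff dimension and Kleinian groups.
\newblock {\em Acta Math.}, 179:1--39, 1997.

\bibitem{Duf1}
L.~Dufloux.
\newblock Projections of Patterson--Sullivan measures and the dichotomy of Mohammadi--Oh.
\newblock arXiv:1605.02100.

\bibitem{Duf2}
L.~Dufloux.
\newblock The case of equality in the dichotomy of Mohammadi--Oh.
\newblock {\em J. Fractal Geom.}, 6(4):343--366, 2019. arXiv:1701.04555.

\bibitem{LL}
O.~Landesberg and E.~Lindenstrauss.
\newblock On Radon measures invariant under horospherical flows on geometrically infinite quotients.
\newblock {\em Int. Math. Res. Not.}, 2022. Numbering as in arXiv:1910.08956.

\bibitem{Mattila}
P.~Mattila.
\newblock {\em Geometry of sets and measures in Euclidean spaces}.
\newblock Cambridge University Press, 1995.

\bibitem{MS}
F.~Maucourant and B.~Schapira.
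\newblock On topological and measurable dynamics of unipotent frame flows for hyperbolic manifolds.
\newblock {\em Duke Math. J.}, 168(4):697--747, 2019. arXiv:1702.01689.

\bibitem{Mautner}
F.~I. Mautner.
\newblock Geodesic flows on symmetric Riemann spaces.
\newblock {\em Ann. of Math. (2)}, 65:416--431, 1957.

\bibitem{MO}
A.~Mohammadi and H.~Oh.
\newblock Ergodicity of unipotent flows and Kleinian groups.
\newblock {\em J. Amer. Math. Soc.}, 28(2):531--577, 2015. Revised version: arXiv:1112.4024.

\bibitem{Moore}
C.~C. Moore.
\newblock Ergodicity of flows on homogeneous spaces.
\newblock {\em Amer. J. Math.}, 88:154--178, 1966.

\bibitem{Rees}
M.~Rees.
\newblock Checking ergodicity of some geodesic flows with infinite Gibbs measure.
\newblock {\em Ergodic Theory Dynam. Systems}, 1:107--133, 1981.

\bibitem{Roblin}
T.~Roblin.
\newblock Ergodicit\'e et \'equidistribution en courbure n\'egative.
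\newblock {\em M\'em. Soc. Math. Fr. (N.S.)}, 95, 2003.

\bibitem{Stratmann}
B.~O. Stratmann.
\newblock The exponent of convergence of Kleinian groups; on a theorem of Bishop and Jones.
\newblock In {\em Fractal geometry and stochastics III}, Progr. Probab. 57, pages 93--107. Birkh\"auser, 2004.

\bibitem{Sullivan}
D.~Sullivan.
\newblock The density at infinity of a discrete group of hyperbolic motions.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 50:171--202, 1979.

\bibitem{Winter}
D.~Winter.
\newblock Mixing of frame flow for rank one locally symmetric spaces and measure classification.
\newblock {\em Israel J. Math.}, 210(1):467--507, 2015.

\end{thebibliography}

\end{document}
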